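# Small Quintics for the Galois Complexity of Graph Drawing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bannister, Devanny, Eppstein and Goodrich proved that force-directed drawings, spectral drawings and circle packings cannot in general be constructed from nested radicals, or from roots of polynomials of bounded degree. They also ruled out radicals for classical multidimensional scaling. We give a simpler proof of these results, on graphs no larger than theirs. No Galois group, discriminant or Gröbner basis is computed. Six of the seven radical examples reduce to quintics with coefficients at most 12 in absolute value, which can be checked by hand. The seventh needs one modular factorization.

## 1 Introduction

Force-directed layout, spectral layout, multidimensional scaling and circle packing each specify a drawing by polynomial equations, and each is computed in practice by iteration. Bannister, Devanny, Eppstein and Goodrich [1] explained why. Their main result has two halves.

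- In each of these styles, some small graph has a drawing that cannot be written with nested radicals.
- In each style except multidimensional scaling, there are arbitrarily large $n$-vertex graphs with drawings that require roots of polynomials of degree $\Omega(n^{0.677})$. The bound is $\Omega(n)$ if there are infinitely many Sophie Germain primes.

Nearly all of the work is in the first half. The proof in [1] uses computer algebra to identify seven Galois groups, each from an irreducibility test, a discriminant and two modular factorizations. It also uses a Gröbner basis, Hilbert's irreducibility theorem, and a construction that normalizes circle packings.

In this paper we prove both halves, with three main simplifications. First, an irreducible quintic is unsolvable as soon as it has an irreducible cubic factor modulo one prime, so its group need not be identified. Second, we choose the unknown to be invariant under similarities or Möbius transformations. For Fruchterman–Reingold drawings and circle packings, a small quintic then appears without resultants or normalization. Third, we use six-vertex graphs for all the matrix methods, and a congruence in place of Hilbert's theorem.

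| Radical impossibility for | Vertices in [1] | Vertices here |
|---|---|---|
| Fruchterman–Reingold; Kamada–Kawai | 4 | 4 |
| Laplacian; relaxed Laplacian | 9 | 6 |
| Adjacency; transition | 12 | 6 |
| Multidimensional scaling | 6 | 6 |
| Circle packing | 16 | 10 |

One long calculation remains: the Kamada–Kawai example needs an explicit polynomial of degree 13 to be irreducible modulo 67. We also prove that the Kamada–Kawai drawings in question are energy minima, which [1] assumes, and we extend the degree bounds to multidimensional scaling, which [1] leaves open.

***Related Work.*** Our comparisons are with the arXiv version of [1]. From that paper we take the models, both four-vertex graphs, the prime 67, and the family of packings to which our example belongs. The route to the degree bounds, through cycles, bipyramids and a theorem of Baker and Harman [2], is also theirs. Our unsolvability test is a case of Galois's theorem on solvable primitive groups (see [4]). Convexity in the squared distances is a standard idea in multidimensional scaling [6]. Belotti, Joswig and Panizzut [3] used another Möbius invariant, the cross ratio, to bound the algebraic degrees of bipyramid packings.

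## 2 Preliminaries

***Models of computation.*** A *radical computation tree* starts from the rational numbers and may use arithmetic, branching, complex conjugation and $k$th roots for any $k$. We call the numbers it can produce *radical*. A *root computation tree of degree* $D\ge2$ replaces $k$th roots by roots of polynomials of degree at most $D$ with previously computed coefficients. The case $D=2$ is the *quadratic computation tree*. To construct a drawing is to compute its coordinates, or for a packing its centers and radii.

***Number theory.*** Throughout, $p\ge5$ is prime and $q(p)$ is the largest prime factor of $(p-1)/2$. Baker and Harman [2] showed that $q(p)\ge p^{0.677}$ for infinitely many $p$. If there are infinitely many Sophie Germain primes, then $q(p)=(p-1)/2$ infinitely often. A degree bound of $q(p)$ for graphs with $p$ or $p+2$ vertices therefore gives both asymptotic bounds above. Since $q(7)=3$, it also gives the results of [1] for quadratic computation trees.

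***Field theory.*** All of the degree bounds come from one number.

**Lemma 1.** *If $p\nmid k$, a root computation tree that computes $2\cos(2\pi k/p)$ has degree at least $q(p)$.*

*Proof.* Adjoin to $\mathbf Q$ each root taken by a tree of degree $D$, followed by its complex conjugate. Every step has degree at most $D$, so the degree of the resulting field has no prime factor above $D$. It is divisible by the degree of $2\cos(2\pi k/p)$, which is $(p-1)/2$. ∎

***Galois theory.*** If an irreducible rational polynomial has a radical root, its Galois group is solvable [4, Theorem 8.3.3]. We reduce a polynomial only modulo primes that divide neither its leading coefficient nor any denominator.

**Lemma 2.** *Let $(n,m)$ be $(5,3)$, $(6,5)$ or $(14,13)$. If $f$ is irreducible of degree $n$ over $\mathbf Q$ and has an irreducible factor of degree $m$ modulo a prime $\ell$, then no root of $f$ is radical.*

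*Proof.* Let $K$ be the splitting field and $G\le S_n$ its Galois group. The polynomial $f$ splits modulo a prime of $K$ above $\ell$. So $m$ divides the residue degree, which divides $|G|$. As $m$ is prime and $m>n/2$, the group $G$ contains an $m$-cycle.

Suppose $G$ is solvable. A minimal normal subgroup $N$ then has prime power order. Since $G$ is transitive, the orbits of $N$ have a common size greater than one. There are fewer than $m$ of them, so the $m$-cycle maps each to itself. One orbit thus has more than $n/2$ points, and $N$ is transitive. Hence $n$ is a prime power, which forces $n=|N|=5$. But the normalizer of $N$ in $S_5$ has order 20 and contains no 3-cycle. ∎

**Lemma 3.** *None of the following quintics has a radical root.*

| Quintic | $\ell$ | Factorization modulo $\ell$ |
|---|---|---|
| $f_1=x^5-5x^3+x^2+1$ | 5 | $(x^2-x+2)(x^3+x^2-x+3)$ |
| $f_2=x^5-7x^3-4x^2+7x+4$ | 5 | $(x^2+x+1)(x^3-x^2+3x+4)$ |
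| $f_3=x^5-4x^4+8x^2-2$ | 13 | $(x^2+7x+2)(x^3+2x^2-3x-1)$ |
| $f_4=2x^5+x^4-12x^3-4x^2+12x+6$ | 3 | $-x^2(x^3-x^2+1)$ |
| $f_5=3x^5+6x^4-4x^3-10x^2+2$ | 7 | $3(x^2+3x-1)(x^3-x^2-2x-3)$ |
| $f_6=x^5-5x^3+7x-2$ | 7 | $(x^2+2x-2)(x^3-2x^2+x+1)$ |

*Proof.* Apart from $x^2$, the displayed factors have no roots modulo $\ell$ and so are irreducible. By Lemma 2 it remains to prove irreducibility over $\mathbf Q$.

Eisenstein's criterion at 2 covers $f_3$ and $f_5$. Since $f_4\equiv x^4\pmod 2$ and $4\nmid f_4(0)$, the same argument gives $f_4$ an irreducible factor of degree at least four. A rational root of $f_4$ would vanish modulo 3, and none of the candidates $\pm3,\pm6,\pm3/2$ is a root.

If $f_1$, $f_2$ or $f_6$ were reducible, it would have a monic integer factor $g$ congruent to the displayed quadratic. Then $g(0)\equiv2\pmod5$, $g(1)\equiv3\pmod 5$ or $g(-1)\equiv4\pmod 7$, respectively. Such values cannot divide $f_1(0)=1$, $f_2(1)=1$ or $f_6(-1)=-5$. ∎

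## 3 Impossibility Results for Force-Directed Drawings

As in [1], we set all scaling constants to 1. In the Fruchterman–Reingold model, two vertices at distance $r$ repel with force $1/r$, and also attract with force $r^2$ if they are adjacent. An equilibrium is a drawing in which the forces at every vertex cancel. A Kamada–Kawai equilibrium is a local minimum of

$$E=\frac12\sum_{i<j}\left(\frac{\sqrt{s_{ij}}}{d_{ij}}-1\right)^2,$$

where $d_{ij}$ is distance in the graph and $s_{ij}$ is squared distance in the drawing. Expanding the squares shows that $E$ is a strictly convex function of $(s_{ij})$.

A graph may have several equilibria. Following [1], we exhibit one that cannot be constructed. Our arguments apply however it is translated or rotated.

***Root computation trees.***

**Theorem 1.** *In both models, the cycle $C_p$ has an equilibrium whose construction requires degree at least $q(p)$.*

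*Proof.* In a regular $p$-gon, the squared ratio of the shortest diagonal to the side is $2+2\cos(2\pi/p)$. By Lemma 1 it suffices to find a regular $p$-gon that is an equilibrium. The Fruchterman–Reingold forces on such a polygon are radial, outward for small radius and inward for large radius, so they vanish at some radius.

For Kamada–Kawai, take the radius $R$ that minimizes $E$ among regular $p$-gons, and put $\theta_j=\pi j/p$ for $1\le j\le(p-1)/2$. For a pair at graph distance $j$, the derivative of $E$ with respect to its squared distance is

$$\omega_j=\frac{\pi^2}{2p^2}\cdot\frac{1-c\,\theta_j/\sin\theta_j}{\theta_j^2},\qquad c=\frac{p}{2\pi R}.$$

The choice of $R$ gives $\sum_j\omega_j\sin^2\theta_j=0$. Hence $c<1$, as otherwise every $\omega_j$ would be negative. By Euler's product for the sine, $\theta/\sin\theta$ is a power series in $\theta^2$ with positive coefficients and constant term 1. So $\omega_j$ decreases with $j$.

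The circulant quadratic form $\sum_{i<j}\omega_{d_{ij}}(x_i-x_j)^2$ has eigenvalues $\lambda_k=4\sum_j\omega_j\sin^2k\theta_j$, with $\lambda_0=\lambda_1=0$. For $0<k<p$, the numbers $\sin^2k\theta_j$ are a permutation of the increasing sequence $\sin^2\theta_j$. The rearrangement inequality gives $\lambda_k\ge\lambda_1$, so the form is nonnegative. Thus $\sum\omega_{d_{ij}}s_{ij}$ is nonnegative for every drawing and zero for our polygon. By convexity, the polygon is a global minimum. ∎

***Radical computation trees.*** Place the vertices of the path $v_0v_1v_2v_3$ on a line, at $0$, $a$, $xa$ and $(x+1)a$, where $a>0$ and $x>1$. By symmetry, this is a Fruchterman–Reingold equilibrium exactly when the net forces on $\{v_0\}$ and on $\{v_0,v_1\}$ vanish:

$$a^3=1+\frac1x+\frac1{x+1},\qquad a^3(x-1)^2=\frac1{x-1}+\frac2x+\frac1{x+1}.$$

Dividing one equation by the other gives $(x-1)^3(x^2+3x+1)=4x^2-2$, which is $f_1(x)=0$. Since $f_1(1)<0$, there is a root $x>1$, and the first equation then determines $a$. The number $x$ is a ratio of two distances in the drawing, so Lemma 3 gives the following.

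**Theorem 2.** *The four-vertex path has a Fruchterman–Reingold equilibrium that no radical computation tree constructs.*

For the other model, take a triangle $u_1u_2u_3$ with a pendant edge $u_0u_1$.

**Theorem 3.** *This four-vertex graph has a Kamada–Kawai equilibrium that no radical computation tree constructs.*

*Proof.* Minimize $E$ over drawings in $\mathbf R^3$. Their vectors $(s_{ij})$ form a closed convex cone, linearly isomorphic to the cone of $3\times3$ Gram matrices. Its interior consists of the nondegenerate tetrahedra. By strict convexity the minimizing vector is unique, and hence symmetric in $u_2$ and $u_3$.

The minimum is not in the interior. There all partial derivatives would vanish, giving $s_{ij}=d_{ij}^2$ and making $u_0,u_1,u_2$ collinear. So the minimum is planar, and is an equilibrium. No two of its vertices coincide, since $-\sqrt s$ has slope $-\infty$ at zero and a small step into the interior would lower $E$.

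We may therefore write $u_0=(0,0)$, $u_1=(a,0)$ and $u_2,u_3=(b,\pm c)$, with $a,c>0$. Put $(b,c)=2k(C,S)$ and $(b-a,c)=d(X,Y)$, where $(C,S)$ and $(X,Y)$ are unit vectors and $k,d>0$. Then

$$2E=(a-1)^2+(2c-1)^2+2(d-1)^2+2(k-1)^2.$$

Differentiating in $a$, $b$ and $c$ gives

$$a-1=2(b-a-X),\qquad 4(b-a-X)=2C-b,\qquad 13c=4Y+2S+4,$$

and so

$$b-a=(3k-1)C-1,\qquad 2X=(7k-3)C-2,\qquad 2Y=(13k-1)S-2.$$

Let $v=\tan(\frac12\angle u_1u_0u_2)$, so that $(C,S)=(1-v^2,\,2v)/(1+v^2)$. It suffices to show that $v$ is not radical. The identities $(b-a)Y=cX$ and $X^2+Y^2=1$ become two quadratics in $k$:

$$25(v-v^3)k^2-(3+19v-v^3-3v^4)k+2(1+v+v^2)=0,$$

$$(49+578v^2+49v^4)k^2-(70+104v+20v^2+104v^3+14v^4)k+(25+8v-6v^2+8v^3+v^4)=0.$$

Quadratics $a_2k^2-a_1k+a_0$ and $b_2k^2-b_1k+b_0$ with a common root satisfy

$$(a_2b_0-a_0b_2)^2-(a_1b_2-a_2b_1)(a_0b_1-a_1b_0)=0.$$

Here the left side expands to $(1+v^2)F(v)$, where $F$ has degree 14. Listing coefficients from the highest power down,

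$$\begin{aligned}F=[\,&441,\ 2772,\ -7293,\ 18096,\ 23337,\ -227868,\ 95147,\ 347392,\\&-1497725,\ 1736732,\ 1439137,\ -1503152,\ 379547,\ -27860,\ 49\,].\end{aligned}$$

Modulo 67 we have $F\equiv39(v-19)h$, where

$$h=[\,1,-13,-32,-10,27,-11,-25,30,-16,-1,-11,9,-1,-29\,].$$

In $\mathbf F_{67}[v]/(h)$ one computes

$$v^{67}=[\,2,13,-7,-14,13,30,32,25,-29,4,22,20,18\,]\ne v,\qquad v^{67^{13}}=v.$$

(This is the long calculation. It takes a few thousand multiplications modulo 67.) The second relation shows that $h$ is squarefree, with irreducible factors of degree 1 or 13. The first shows that they are not all linear. So $h$ is irreducible.

Consequently $F$ is irreducible over $\mathbf Q$ unless it has a rational root. Such a root would be $\pm7^i/3^j$ with $|i|\le2$ and $0\le j\le2$, and would be congruent to 19 modulo 67. The only candidate is $-1/7$, and $F(-1/7)>0$. Lemma 2 with $(n,m)=(14,13)$ completes the proof. ∎

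## 4 Impossibility Results for Spectral Drawings and Multidimensional Scaling

Let $A$ and $\Delta$ be the adjacency and degree matrices of a graph. A spectral drawing takes its coordinates from two independent eigenvectors of one of four matrices: $A$, the Laplacian $L=\Delta-A$, the relaxed Laplacian $L-\rho\Delta$, or the transition matrix $\Delta^{-1}A$.

Classical multidimensional scaling uses $B=-\frac12P(d_{ij}^2)P$, where $P$ is the orthogonal projection onto $\mathbf 1^\perp$. Its first coordinate vector is an eigenvector for the largest eigenvalue of $B$. This eigenvalue is positive because $B$ has positive trace, so the vector is nonzero and orthogonal to $\mathbf 1$.

An eigenvector of a rational matrix, however it is scaled, yields its eigenvalue by arithmetic. We therefore study eigenvalues.

***Root computation trees.***

**Theorem 4.** *Every spectral drawing of $C_p$, and its classical multidimensional scaling, requires degree at least $q(p)$.*

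*Proof.* A nonconstant eigenvector of $A$ has eigenvalue $2\cos(2\pi k/p)$ with $p\nmid k$. By Lemma 1 it suffices to show that all five matrices have the same eigenspaces. For the first four, this follows from $\Delta=2I$.

Let $\zeta=e^{2\pi i/p}$. For $p\nmid k$, the eigenvalue of $B$ on $(\zeta^{jk})_j$ is $-\frac12\sum_{j=1}^{p-1}\min(j,p-j)^2\zeta^{jk}$. The numbers $\zeta,\dots,\zeta^{p-1}$ are linearly independent over $\mathbf Q$, and only $\zeta^{\pm k}$ have coefficient 1 in the sum. So the eigenvalue is nonzero and determines $\pm k$, as required. ∎

***Radical computation trees.*** Start with the path $1\,2\,3\,4\,5\,6$. Form $G_1$ by adding the edges $35$ and $36$, form $G_2$ by adding $24$ and $26$, and form $G_3$ by adding only $24$.

**Theorem 5.** *No radical computation tree constructs a spectral drawing of $G_1$ from its adjacency matrix, or of $G_2$ from its Laplacian or transition matrix. The same holds for the relaxed Laplacian of $G_2$, for a dense set of rational $\rho$.*

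*Proof.* We show that each matrix has at most one radical eigenvalue, counted with multiplicity. For $G_1$, expanding along the bridge $23$ gives

$$\det(xI-A)=(x^2-1)(x^4-5x^2-4x)-x(x^3-2x)=x\,f_2(x).$$

For $G_2$, let $M_U$ be the principal minor of $\operatorname{diag}(t)-A$ on a subpath $U$ of $3456$. Expanding at vertices 1 and 2 gives

$$\det(\operatorname{diag}(t)-A)=(t_1t_2-1)M_{3456}-t_1\bigl(M_{345}+M_{456}+(t_3+2)M_{56}+2t_3+2\bigr).$$

The degrees of $G_2$ are $1,4,2,3,2,2$, and substitution yields

$$\det(L-xI)=x\,f_3(x-2),\qquad \det(x\Delta-A)=16x^5(x-1)\,f_4\!\left(\tfrac1{2x}\right).$$

Lemma 3 settles these three cases.

Now let $\rho$ lie in the dense set $65\,\mathbf Z[\frac12]$. The characteristic polynomial of $L-\rho\Delta$ is congruent to $x f_3(x-2)$ modulo both 5 and 13. Trial division shows that $f_3$ is irreducible modulo 5. So over $\mathbf Q$ the characteristic polynomial either is irreducible or has an irreducible quintic factor. In the first case, Lemma 2 applies with $(n,m)=(6,5)$ and $\ell=5$. In the second, the quintic inherits the irreducible cubic factor modulo 13, and Lemma 2 applies with $(n,m)=(5,3)$. ∎

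**Theorem 6.** *No radical computation tree constructs the classical multidimensional scaling of the complement of $G_3$.*

*Proof.* Let $A$ be the adjacency matrix of $G_3$. The complement has diameter two, so its matrix of squared distances is $\mathbf 1\mathbf 1^{T}-I+3A$. An eigenvector $u\perp\mathbf 1$ of $B$, with eigenvalue written as $(1-3x)/2$, therefore satisfies $PAu=xu$. Thus $(xI-A)u$ is a multiple of $\mathbf 1$, and

$$0=\det\begin{pmatrix}xI-A&\mathbf 1\\ \mathbf 1^{T}&0\end{pmatrix}=-2f_5(x).$$

By Lemma 3, $x$ is not radical. ∎

## 5 Impossibility Results for Circle Packings

We use two classical facts. By the Koebe–Andreev–Thurston theorem, the circle packing of a maximal planar graph is unique up to Möbius transformations and reflections [7]. These maps preserve the *inversive distance*

$$\delta=\frac{\bigl|\,|z_1-z_2|^2-r_1^2-r_2^2\,\bigr|}{2r_1r_2}$$

of two circles with centers $z_1,z_2$ and radii $r_1,r_2$ [5].

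We build our packings on the unit sphere, starting from the two polar caps bounded by the latitudes $\pm\alpha$. Stereographic projection takes their boundaries to concentric circles of radii $\tan(\pi/4\pm\alpha/2)$, for which $\delta=2/\cos^2\alpha-1$. So if the contact graph is maximal planar, *every* packing of it yields $\cos^2\alpha$ by arithmetic.

***Root computation trees.*** The bipyramid over $C_p$ is the maximal planar graph obtained by joining two new vertices to all vertices of the cycle.

**Theorem 7.** *Every circle packing of the bipyramid over $C_p$ requires degree at least $q(p)$.*

*Proof.* Take $\alpha=\pi/p$ and space $p$ caps of radius $\alpha$ evenly along the equator. Together with the polar caps, they form a packing of the bipyramid. Since $4\cos^2\alpha-2=2\cos(2\pi/p)$, Lemma 1 applies. ∎

***Radical computation trees.*** Put $\beta=\pi-5\alpha$, and choose $\alpha\in(0,\pi/5)$ so that

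$$\cos\beta=2\cos\alpha-1.\tag{1}$$

This is possible because the left side is the smaller at $\alpha=0$ and the larger at $\alpha=\pi/5$. Equation (1) implies $\beta>\alpha$.

Center six caps of radius $\alpha$ on the equator, at longitudes $\beta,\beta+2\alpha,\dots,\beta+10\alpha=2\pi-\beta$. They form a chain whose ends do not meet, and each touches both polar caps. In the gap, center two caps of radius $\alpha/2$ at longitude 0 and latitudes $\pm\alpha/2$. Each of these touches the other and one polar cap. By (1),

$$\cos\tfrac\alpha2\,\cos\beta=\cos\tfrac\alpha2\,(2\cos\alpha-1)=\cos\tfrac{3\alpha}2 .$$

The spherical Pythagorean theorem now shows that each small cap touches the two ends of the chain and misses the rest of it.

We have a packing of 10 caps with $5+12+3+4=24$ tangencies, so its contact graph is maximal planar. In the notation of [1], it is $\operatorname{Pack}(1,6)$. For $x=2\cos\alpha$ we have

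$$2\cos\beta=-2\cos5\alpha=-(x^5-5x^3+5x),$$

so (1) says that $f_6(x)=0$. By Lemma 3, $\cos^2\alpha$ is not radical, which proves the last theorem.

**Theorem 8.** *There is a graph on ten vertices for which no radical computation tree constructs any circle packing.*

## 6 Conclusion

The impossibility results of [1] follow from the degree of $2\cos(2\pi/p)$ and one test for unsolvability, applied to six small quintics, a perturbation of one of them, and one polynomial of degree 14. It would be good to have a Kamada–Kawai minimum that is also governed by a small quintic. Our arguments do not settle two questions raised in [1]: whether the degree bounds can be made linear unconditionally, and whether they survive when radicals of every order are also allowed.
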